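\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Logarithmic Fekete Configurations Beyond the Cross-Polytope:\\ Exact Solutions and Superexponentially Many Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the configurations of $n$ points on the unit sphere of $\R^d$ that maximize the product of their mutual distances. We prove that there is an absolute constant $\eps_0>0$ such that, for even $n$ with $2d<n\le(2+\eps_0)d$, every solution consists of $n/2$ pairs of antipodal points. This gives exact solutions in new infinite families: one for every real equiangular tight frame in this range, and further families with $n-2d\in\{4,6,14,46\}$. As a consequence, for infinitely many $(n,d)$ the logarithmic energy has at least $\exp(cn\log^2n)$ non-isometric global minima. For another infinite sequence of $(n,d)$ it has at least that many local minima which are not global.
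\end{abstract}

\section{Introduction}

The logarithmic Fekete problem asks for the configurations $w=(w_1,\dots,w_n)$ on the unit sphere $S^{d-1}\subset\R^d$ that solve
\begin{equation}\label{eq:problem}
\min_{w\in(S^{d-1})^n}E_{\log}(w),\qquad E_{\log}(w):=-\sum_{i<j}\log\|w_i-w_j\|^2 .
\end{equation}
On $S^2$, its approximate solution is the seventh problem on Smale's list \cite{smale}.

Two questions have guided the work on exact results. The first is to find the solutions, which has been done for very few pairs $(n,d)$. The second is to describe the energy landscape, and in particular to count the spurious local minima, meaning those that are not global. Experiments indicate that their number grows very quickly with $n$. Armentano, Bentancur, Carrasco, Fiori, Vald\'es and Velasco \cite{source} answer both questions for $n\le6$ in every dimension. For seven points on $S^2$, they reduce the first question to showing that some minimizer contains a \emph{dipole}, that is, a pair of antipodal points.

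In this work we address both questions in high dimension, when $n$ exceeds the number $2d$ of vertices of the cross-polytope by at most a small multiple of $d$. Our central result is that, for even $n$, every minimizer is made entirely of dipoles. The problem then becomes one about lines, and we solve it in many cases.

The strategy is as follows. We subtract an explicit function of $n$ and $d$ from the energy, and bound what remains by a sum of local terms, one for each point. These terms may be negative. However, after matching the points that are nearly antipodal, we show that each point outside an almost perfect dipole costs a fixed positive amount. A competitor whose total cost is below that amount then rules out all such points. Finally, a convexity argument turns almost perfect dipoles into exact ones. The proofs do not rely on computer calculations.

\section{Related work}

On $S^2$, Problem \eqref{eq:problem} has classical solutions for $n\le6$ and $n=12$ \cite{andreev,ky,dlt}. Computer-assisted proofs have recently reached other small cases; see \cite{klt} for $n=8$ and further references. Table \ref{tab:known} lists the previously published families of solutions in unbounded dimension that we are aware of. All but the second are covered by the linear programming method of Cohn and Kumar \cite{ck}. Ballinger et al.\ \cite{ballinger} conjecture that the diplo-simplex, the union of a regular simplex and its negative, minimizes the harmonic energy of $2d+2$ points for $d\ge6$.

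\begin{table}[h]
\centering
\caption{Families of solutions of Problem \eqref{eq:problem} in unbounded dimension.}
\label{tab:known}
\begin{tabular}{lll}
\toprule
Parameters & Configuration & Reference\\
\midrule
$n\le d+1$ & regular simplex & \cite{ky}\\
$n=d+2$ & two orthogonal simplices & \cite{dm}\\
$n=2d$ & cross-polytope & \cite{ky}\\
$n=(q+1)(q^3+1)$, $d=q\frac{q^3+1}{q+1}$ & isotropic subspaces & \cite{ck}\\
\bottomrule
\end{tabular}
\end{table}

For the last family, with $q=p^l$ and $p$ an odd prime, there are at least $\lfloor(l-1)/2\rfloor$ different solutions \cite{ballinger}, a bound of order at most $\log n$. Dragnev and Musin \cite{dm} classify the local minima for $n=d+2$, and there are about $n/2$ of them. The rapid growth of the number of local minima on $S^2$ is a numerical observation \cite{rsz}. Cl\'ement and Steinerberger \cite{cs} study the number of critical points of Riesz energies on the flat torus. We do not know of an earlier proof of exponential growth for the number of local minima of \eqref{eq:problem}, in any regime.

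For the packing problem restricted to antipodal configurations, the closest results are the Welch bound \cite{welch} and the work of Bukh and Cox \cite{bc}, continued by Glazyrin \cite{glazyrin}. Bukh and Cox find optimal packings of $d+k$ lines in $\R^d$ for $k\in\{1,2,3,7,23\}$ by studying the kernel of the Gram matrix. Section \ref{sec:fixedk} adapts their idea and their construction. In those works antipodality is an assumption, while here it is the main thing to be proved.

\medskip
\noindent\textbf{Contributions}
\medskip

We prove that for even $n$ with $2d<n\le(2+\eps_0)d$ all solutions of \eqref{eq:problem} are unions of dipoles (Theorem \ref{th:dipoles}). Some bound on $n/d$ is necessary, since the conclusion is false for $2.47d\le n\le2.5d$ (Proposition \ref{prop:pentagons}).

We determine all solutions in this range whenever a real equiangular tight frame of $n/2$ vectors in $\R^d$ exists (Theorem \ref{th:etf}). This includes $n=2d+2$ for all large $d$. We also determine them for $n=2d+2k$ with $k\in\{2,3,7,23\}$, when $d$ is large and $k(k+1)/2$ divides $d+k$ (Theorem \ref{th:fixedk}).

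Finally, we show that the number of global minima, and the number of spurious local minima, can each be as large as $\exp(cn\log^2n)$, counted up to isometry and relabelling (Theorem \ref{th:count}).

\section{Formulation and tools}

\subsection{The energy in terms of dot products}

Let $x_{ij}=w_i^Tw_j$, $X=(x_{ij})$, $S=\sum_iw_iw_i^T$ and $\alpha=n/d$. Matrix norms are Frobenius norms. Constants in $O(\cdot)$ are absolute. We work with
$$\E(w):=\sum_{i\ne j}f(x_{ij})=2E_{\log}(w)+n(n-1)\log2,\qquad f(t):=-\log(1-t).$$
Set $\varphi(t)=f(t)-t-t^2/2$ and $\kappa=-\varphi(-1)=\log2-\frac12$. Since $\varphi'(t)=t^2/(1-t)$, the functions $\varphi(t)$ and $\varphi(t)/t^2$ are increasing, and
$$\varphi(t)\ge t^3/3,\qquad\varphi(t)+\varphi(-t)\ge0,\qquad\varphi''(t)\ge2t .$$
From $\sum_{i,j}x_{ij}^2=\|S-\alpha I\|^2+n^2/d$ we obtain a formula for the \emph{excess} $\Delta(w):=\E(w)-\frac{n^2}{2d}+(1+\log2)n$:
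\begin{equation}\label{eq:excess}
\Delta(w)=\Big\|\sum_iw_i\Big\|^2+\frac12\|S-\alpha I\|^2+\sum_i\Big(\kappa+\sum_{j\ne i}\varphi(x_{ij})\Big).
\end{equation}

To distribute the second term among the points, let $\Lambda_i=w_i^TSw_i=1+\sum_{j\ne i}x_{ij}^2$ and
$$\psi_\alpha(\Lambda):=\frac{(\Lambda-\alpha)^2}{2\Lambda}=\frac\Lambda2-\alpha+\frac{\alpha^2}{2\Lambda}.$$
This function is convex for $\Lambda>0$. Jensen's inequality in an eigenbasis of $S$ gives $\sum_i\psi_\alpha(\Lambda_i)\le\sum_\lambda\lambda\psi_\alpha(\lambda)\le\frac12\|S-\alpha I\|^2$, where $\lambda$ runs over the nonzero eigenvalues. Therefore
\begin{equation}\label{eq:local}
\Delta(w)\ge\sum_iR_i(\alpha),\qquad R_i(\alpha):=\kappa+\sum_{j\ne i}\varphi(x_{ij})+\psi_\alpha(\Lambda_i).
\end{equation}
Note that $R_i(2+\eps)\ge R_i(2)-\eps$ for $\eps\ge0$. Also, by the AM--GM inequality,
\begin{equation}\label{eq:tangent}
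\psi_\alpha(\Lambda)\ge\rho(\Lambda-\alpha)-\frac\alpha2\big(1-\sqrt{1-2\rho}\big)^2,\qquad0\le\rho\le\tfrac12 .
\end{equation}

\subsection{Configurations of dipoles}

The \emph{double} of unit vectors $y_1,\dots,y_m\in\R^d$ is the configuration $\pm y$ formed by the $n=2m$ points $\pm y_p$. Its energy is
\begin{equation}\label{eq:double}
\E(\pm y)=-n\log2+2\sum_{p\ne q}g(y_p^Ty_q),\qquad g(t):=-\log(1-t^2).
\end{equation}
Let $m>d$ and $\mu=\sqrt{\frac{m-d}{d(m-1)}}$. The Welch inequality \cite{welch} states that $\sum_{p\ne q}(y_p^Ty_q)^2\ge m(m-1)\mu^2$, with equality exactly when $\sum_py_py_p^T=\frac mdI$. The vectors form an \emph{equiangular tight frame} (ETF) if $|y_p^Ty_q|=\mu$ for all $p\neq q$. Since $g$ is a strictly convex increasing function of $t^2$,
\begin{equation}\label{eq:welch}
\E(\pm y)\ge-n\log2+2m(m-1)g(\mu),\quad\text{with equality exactly for ETFs.}
\end{equation}
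ETFs need not exist, but a weaker competitor always does.

\begin{lemma}\label{lem:competitor}
If $m=d+k$ with $1\le k\le d/2$, there is a double with $\Delta=O(k^2/d^2)$.
\end{lemma}

\begin{proof}
Let $L=\lfloor(m-1)/2\rfloor$. Draw $\lfloor k/2\rfloor$ elements of $\{1,\dots,L\}$ at random without replacement. Let $\Xi\subset\mathbb Z/m$ consist of these, their negatives, and also $0$ if $k$ is odd. Put $Y(x)=\sum_{\xi\in\Xi}\cos(2\pi\xi x/m)$.

For $x\ne0$ we have $|\sum_{\xi=1}^L2\cos(2\pi\xi x/m)|\le2$. Hence, if the elements were drawn with replacement, $Y(x)$ would be a bounded constant plus at most $k$ independent, bounded, centered variables, and its fourth moment would be $O(k^2)$. Sampling without replacement does not increase the expectation of a convex function of the sum \cite[Theorem 4]{hoeffding}. So some $\Xi$ has $\sum_{x\ne0}Y(x)^4=O(mk^2)$.

The matrix $P=(Y(p-q)/m)_{p,q}$ is an orthogonal projection of rank $k$ with diagonal $k/m$. Thus $\frac md(I-P)$ is the Gram matrix of $m$ unit vectors in $\R^d$, whose double has $S=\alpha I$. Its off-diagonal entries $A_{pq}=-Y(p-q)/d$ lie in $[-\frac12,\frac12]$. By \eqref{eq:excess},
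$$\Delta=2\sum_{p\ne q}\big(g(A_{pq})-A_{pq}^2\big)\le2\sum_{p\ne q}A_{pq}^4=O(m^2k^2/d^4).\qedhere$$
\end{proof}

\subsection{A spectral bound at local minima}

The next proof averages the Hessian over the directions of $\R^d$, a standard device in the analysis of landscapes (see for example \cite{mb}).

\begin{lemma}\label{lem:spectral}
If $d\ge4$, $n>d$ and $w$ is a local minimum, then $\lambda_{\max}(S)\le1+\frac{n-2}{d-3}$.
\end{lemma}

\begin{proof}
Let $z_{ij}=1/(1-x_{ij})$, and let $L$ be the symmetric matrix with $u^TLu=\sum_{i<j}z_{ij}(u_i-u_j)^2$. The critical point equations are $\sum_{j\ne i}z_{ij}(w_i-w_j)=(n-1)w_i$; see \cite[Section 3.1]{source}. They give $LX=(n-1)X$ and $X\mathbf1=0$.

Given $u\in\R^n$ and $e\in\R^d$, move each $w_i$ along the geodesic with initial velocity $u_i(e-(e^Tw_i)w_i)$. Write $t=x_{ij}$ and sum over $e$ in an orthonormal basis. The squared first derivatives of $x_{ij}$ add up to $(1-t^2)(u_i^2+u_j^2-2tu_iu_j)$. Its second derivatives add up to $2(d-2+t^2)u_iu_j-(d-1)t(u_i^2+u_j^2)$. As $f'(t)=z_{ij}$ and $f''(t)=z_{ij}^2$, the second derivatives of $f(x_{ij})$ add up to
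$$(d-2)(u_i^2+u_j^2)+2u_iu_j-(d-3)z_{ij}(u_i-u_j)^2 .$$
The sum of these expressions over $i<j$ is nonnegative. For $u\perp\mathbf1$ this says that $u^TLu\le(n-1+\beta)\|u\|^2$, where $\beta=\frac{n-2}{d-3}$.

Let $J$ be the all-ones matrix and $c=(n-1+\beta)/n\ge1$. We have shown that $W:=c(nI-J)-L$ is positive semidefinite. Its off-diagonal entries are $z_{ij}-c$, and $z_{ij}x_{ij}=z_{ij}-1$. So its entrywise product with $X$ is
$$W\circ X=W+I+(c-1)J-cX,$$
and this is positive semidefinite by the Schur product theorem. A unit eigenvector $v$ of $X$ with eigenvalue $\lambda>0$ satisfies $Jv=0$ and $Wv=\beta v$. Hence $0\le\beta+1-c\lambda$. Finally, $S$ and $X$ have the same nonzero eigenvalues.
\end{proof}

\subsection{Turning pairs into dipoles}\label{sec:pairs}

Write a pair $p=\{i,j\}$ of distinct points as $w_i=a_p+b_p$ and $w_j=-a_p+b_p$, and let $h_p=\|b_p\|$. Then $a_p\perp b_p$, $\|a_p\|^2=1-h_p^2$ and $x_{ij}=-1+2h_p^2$. The four dot products between two disjoint pairs $p$ and $q$ are
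\begin{equation}\label{eq:four}
ss'A+sB+s'C+D,\qquad s,s'\in\{\pm1\},
\end{equation}
where $A=A_{pq}=a_p^Ta_q$, $B=a_p^Tb_q$, $C=b_p^Ta_q$ and $D=b_p^Tb_q$.

\begin{lemma}\label{lem:close}
Suppose that $w$ is partitioned into pairs, and that all dot products between different pairs lie in $[-\omega,\omega]$, with $\omega<1$. Let $y_p=a_p/\|a_p\|$ and $\hat A_{pq}=y_p^Ty_q$, and assume $|\hat A_{pq}|<1$ for $p\ne q$. Let $\Gamma$ be the matrix with zero diagonal and off-diagonal entries $A_{pq}^2/(1-A_{pq}^2)$. Then $\E(w)\ge\E(\pm y)+2\Theta\sum_ph_p^2$, where
$$\Theta:=-1-2\max_p\sum_{q\ne p}\frac{\hat A_{pq}^2}{1-\hat A_{pq}^2}+2\lambda_{\min}(\Gamma)+\frac{2\lambda_{\min}\big(\sum_pa_pa_p^T\big)}{(1+\omega)^2}.$$
\end{lemma}

\begin{proof}
Within a pair, $2f(-1+2h_p^2)\ge2f(-1)+2h_p^2$. Between pairs, $|A|\le\omega$ because $A$ is a signed average of the numbers \eqref{eq:four}, and $f''\ge(1+\omega)^{-2}$ on $[-\omega,\omega]$. Taylor's formula at the points $ss'A$ gives
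$$\sum_{s,s'}f(ss'A+sB+s'C+D)\ge2g(A)+\frac{4D}{1-A^2}+\frac{2(B^2+C^2)}{(1+\omega)^2}.$$
We sum over ordered $p\ne q$ and bound each term. Since $A^2=\hat A^2(1-h_p^2)(1-h_q^2)$, convexity gives $g(A)\ge g(\hat A)-(h_p^2+h_q^2)\hat A^2/(1-\hat A^2)$. Next,
$$\sum_{p\ne q}\frac D{1-A^2}=\Big\|\sum_pb_p\Big\|^2-\sum_ph_p^2+\sum_{p,q}\Gamma_{pq}b_p^Tb_q\ge(\lambda_{\min}(\Gamma)-1)\sum_ph_p^2 .$$
Finally, $a_q\perp b_q$ implies $\sum_{p\ne q}(B^2+C^2)=2\sum_qb_q^T\big(\sum_pa_pa_p^T\big)b_q$. Add these bounds and compare with \eqref{eq:double}.
\end{proof}

\subsection{Lower bounds for one and two points}

The next two lemmas hold for every configuration. They use three elementary inequalities, which are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:one}
We have $R_i(2)\ge10^{-4}$ in each of the following cases:
\begin{enumerate}
\item $x_{ij}\ge-3/4$ for all $j$;
\item $\min_jx_{ij}=-t\le-3/4$, and $x_{il}\ge2t^2-1$ for some $l\ne i$.
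\end{enumerate}
\end{lemma}

\begin{proof}
In the first case put $t=3/4$. Let $\varrho(t)=-\varphi(-t)/t^2$. All the numbers $\varphi(x_{ij})+\varrho(t)x_{ij}^2$ with $j\ne i$ are nonnegative, and \eqref{eq:tangent} gives
$$R_i(2)\ge H(t)+\sum_{j\ne i}\big(\varphi(x_{ij})+\varrho(t)x_{ij}^2\big),\qquad H:=\kappa-\varrho-\big(1-\sqrt{1-2\varrho}\big)^2 .$$
Write $t=\frac34+\tau$. By Appendix \ref{app:one}, $\varrho(t)\ge0.16$ and $H(t)\ge10^{-4}-0.23\tau$. This settles the first case. In the second, $x_{il}\ge\frac18+3\tau$, so $x_{il}^2\ge\frac32\tau$, and the term $j=l$ is at least $0.24\tau$.
\end{proof}

Now fix a pair $\{i,j\}$, with $a$, $b$ and $h$ as in Section \ref{sec:pairs}. For $l\ne i,j$ put $A_l=a^Tw_l$ and $B_l=b^Tw_l$, and define
\begin{gather*}
\sigma:=\sum_{l\ne i,j}(A_l^2+B_l^2)=\frac12\sum_{l\ne i,j}(x_{il}^2+x_{jl}^2),\qquad\Phi(A,B):=\frac{\varphi(B+A)+\varphi(B-A)}2,\\
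\eta(h):=\kappa+\varphi(-1+2h^2)=-\log(1-h^2)-2h^4\ge h^2-\tfrac32h^4 .
\end{gather*}
The average of $\Lambda_i$ and $\Lambda_j$ is $\bar\Lambda=2-4h^2(1-h^2)+\sigma$. By convexity of $\psi_\alpha$,
\begin{equation}\label{eq:two}
\frac{R_i(\alpha)+R_j(\alpha)}2\ge\eta(h)+\sum_{l\ne i,j}\Phi(A_l,B_l)+\psi_\alpha(\bar\Lambda).
\end{equation}

\begin{lemma}\label{lem:two}
Let $x_{ij}\le-3/4$, that is, $h^2\le1/8$, and put $\rho(h)=\frac{2h}{2+7h}$. Then
$$\frac{R_i(2)+R_j(2)}2\ge\Psi(h,\sigma):=\eta(h)-\rho(h)\sigma+\psi_2\big(2-4h^2(1-h^2)+\sigma\big).$$
The function $\Psi$ is continuous on $[0,1/\sqrt8]\times[0,\infty)$, and positive except at $(0,0)$.
\end{lemma}

\begin{proof}
Positivity is proved in Appendix \ref{app:psi}. By \eqref{eq:two}, it remains to show that $\Phi(A,B)\ge-\rho(h)(A^2+B^2)$ for $(A,B)=(A_l,B_l)$. If $B\ge0$, then $\Phi(A,B)\ge\Phi(A,0)\ge0$.

Let $B<0$. Since $w_l$ is a unit vector, $A^2/(1-h^2)+B^2/h^2\le1$. Decrease $h$ until this becomes an equality. As $\rho$ is increasing, it suffices to prove the claim for the new value of $h$. Then $B=-hz$ and $A^2=(1-h^2)(1-z^2)$ with $0<z\le1$. Writing $t=1-2h^2$, we get
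$$(1-B)^2-A^2=(z+h)^2,\qquad A^2+B^2=1-h^2-tz^2 .$$
Therefore $2\Phi(A,B)+2\rho(h)(A^2+B^2)$ equals
\begin{equation}\label{eq:F}
F(z):=-2\log(z+h)+2hz-\frac{2+3h}{2+7h}\,(1-h^2-tz^2),
\end{equation}
which is nonnegative by Appendix \ref{app:F}.
\end{proof}

\section{Results for $n>2d$ points}

\subsection{Every solution consists of dipoles}

Lemmas \ref{lem:one} and \ref{lem:two} concern the value $\alpha=2$. Passing to $\alpha=2+\eps$ loses $\eps$ at each point, and a total loss of $\eps n$ would be far too large. The next proposition shows that only the points outside almost perfect dipoles need to bear a loss.

\begin{proposition}\label{prop:stability}
For every sufficiently small $\delta>0$ there are $c,\eps_1>0$ with the following property. Let $2\le\alpha\le2+\eps_1$, and let $w$ satisfy $\lambda_{\max}(S)\le4$. Then there is a family of disjoint pairs $p$, with $h_p\le\delta$ and $\sigma_p\le\delta$, such that $\Delta(w)\ge cN$, where $N$ is the number of points not in these pairs. If $N=0$, then also
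$$\Delta(w)\ge\frac12\|S-\alpha I\|^2+\sum_ph_p^2 .$$
\end{proposition}

\begin{proof}
Write $\alpha=2+\eps$ and assume $\eps\le\delta$. The hypothesis on $S$ gives $\Lambda_i\le4$ for all $i$.

\emph{Step 1: the matching.} Order all pairs $\{i,j\}$ by increasing $x_{ij}$, breaking ties arbitrarily. Call $\{i,j\}$ \emph{matched} if $x_{ij}\le-3/4$ and it precedes every other pair containing $i$ or $j$. Matched pairs are disjoint. A matched pair is \emph{good} if $h\le\delta$ and $\sigma\le\delta$. The points of good pairs are good, and the other $N$ points are \emph{bad}.

Let $i$ be unmatched, and let $\{i,j\}$ be the first pair containing it, with $x_{ij}=-t$. If $t\ge3/4$, some earlier pair $\{l,j\}$ has $x_{lj}\le-t$. Both $w_i$ and $w_l$ are then within angle $\arccos t$ of $-w_j$, so $x_{il}\ge2t^2-1$. Thus Lemma \ref{lem:one} applies to every unmatched point. For a matched pair that is not good, $(h,\sigma)$ lies in $[0,1/\sqrt8]\times[0,3]$ and outside $[0,\delta]^2$. By Lemma \ref{lem:two} and compactness, there is $c_\delta>0$, depending only on $\delta$, such that
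\begin{equation}\label{eq:bad}
\sum_{i\text{ bad}}R_i(\alpha)\ge(c_\delta-\eps)N .
\end{equation}

\emph{Step 2: a good pair and the bad points.} Fix a good pair, and let $\sigma'=\sum_{l\text{ bad}}(A_l^2+B_l^2)$. For $|B|\le h\le\delta$,
\begin{align*}
\Phi(A,B)&=\varphi(B)-\frac12\log\Big(1-\frac{A^2}{(1-B)^2}\Big)-\frac{A^2}2\\
&\ge-\frac{hB^2}3-A^2|B|+\frac{A^4}{4(1+\delta)^4}\ \ge\ -\frac34hA^2-\Big(\frac1{16}+O(\delta)\Big)B^2 .
\end{align*}
The last step uses $\frac34A^2|B|\le\frac34hA^2$ and $\frac14A^2|B|\le\frac{A^4}{4(1+\delta)^4}+\frac{(1+\delta)^4B^2}{16}$. Since $\sum_lB_l^2\le b^TSb\le4h^2$,
$$\eta(h)+\sum_{l\text{ bad}}\Phi(A_l,B_l)\ge\Big(\frac34-O(\delta)\Big)h^2-\frac34h\sigma' .$$
If $h<\eps/\delta$, the last term is at least $-(\eps/\delta)\sigma'$, and we use $\psi_\alpha\ge0$. If $h\ge\eps/\delta$, we apply \eqref{eq:tangent} with $\rho=\frac34h$. As $\bar\Lambda-\alpha\ge\sigma'-4h^2-\eps$ and $h\eps\le\delta h^2$, this gives
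$$\psi_\alpha(\bar\Lambda)\ge\frac34h\sigma'-\Big(\frac9{16}+O(\delta)\Big)h^2 .$$
In both cases,
\begin{equation}\label{eq:goodbad}
\eta(h)+\sum_{l\text{ bad}}\Phi(A_l,B_l)+\psi_\alpha(\bar\Lambda)\ge\Big(\frac3{16}-O(\delta)\Big)h^2-\frac\eps\delta\,\sigma' .
\end{equation}
Summing over the good pairs, $2\sum_p\sigma'_p=\sum_{l\text{ bad}}\sum_{i\text{ good}}x_{il}^2\le3N$.

\emph{Step 3: two good pairs.} Let $T$ be the sum of $\varphi(x_{il})$ over the ordered $(i,l)$ with $i$ and $l$ in different good pairs. The squares of the numbers \eqref{eq:four} add up to $4(A^2+B^2+C^2+D^2)$. Hence $\sigma_p\le\delta$ implies that these numbers are at most $\omega:=\sqrt{2\delta}$ in absolute value, and that $\sum_{q\ne p}A_{pq}^2\le\delta/2$. On $[-\omega,\omega]$ we have $\varphi''\ge-2\omega$. Taylor's formula at the points $ss'A$, together with $\varphi(A)+\varphi(-A)\ge0$, gives
$$\sum_{s,s'}\varphi(ss'A+sB+s'C+D)\ge\frac{4A^2D}{1-A^2}-4\omega(B^2+C^2+D^2).$$
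Now $|D|\le(h_p^2+h_q^2)/2$. Also $S\succeq2\sum_p(a_pa_p^T+b_pb_p^T)$, so
$$\sum_{p\ne q}(B^2+C^2+D^2)\le\sum_qb_q^TSb_q\le4\sum_qh_q^2 .$$
It follows that
\begin{equation}\label{eq:goodgood}
T\ge-O(\sqrt\delta)\sum_ph_p^2 .
\end{equation}

\emph{Step 4: summation.} Combining \eqref{eq:local}, \eqref{eq:two} and \eqref{eq:bad}--\eqref{eq:goodgood},
$$\Delta(w)\ge\Big(c_\delta-\eps-\frac{3\eps}\delta\Big)N+\Big(\frac38-O(\sqrt\delta)\Big)\sum_ph_p^2 .$$
Taking $\delta$ small, and then $\eps_1$ small, proves the first claim with $c=c_\delta/2$. If $N=0$, then \eqref{eq:excess} gives $\Delta(w)\ge\frac12\|S-\alpha I\|^2+2\sum_p\eta(h_p)+T$. The second claim now follows from \eqref{eq:goodgood}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:dipoles}
There is an absolute constant $\eps_0>0$ such that, if $n$ is even and $2d<n\le(2+\eps_0)d$, then every solution of Problem \eqref{eq:problem} is a union of $n/2$ dipoles.
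\end{theorem}

\begin{proof}
Let $w$ be a solution and $\eps=\alpha-2$. Since $n\ge2d+2$, we have $d\ge2/\eps_0$. So for small $\eps_0$, Lemma \ref{lem:spectral} gives $\lambda_{\max}(S)\le4$. By Lemma \ref{lem:competitor}, $\Delta(w)=O(\eps^2)$.

Fix a small $\delta$ and apply Proposition \ref{prop:stability}. If $\eps_0$ is small in terms of $\delta$, then $\Delta(w)<c$, and so $N=0$. Thus $w$ is partitioned into good pairs, with $\|S-\alpha I\|=O(\eps)$ and $\sum_ph_p^2=O(\eps^2)$. In particular,
$$\sum_pa_pa_p^T=\frac S2-\sum_pb_pb_p^T\succeq(1-O(\eps))I .$$
We apply Lemma \ref{lem:close} with $\omega=\sqrt{2\delta}$. Since $\sum_{q\ne p}A_{pq}^2\le\delta/2$ and $h_p\le\delta$, the second and third terms of $\Theta$ are $O(\delta)$. Hence $\Theta\ge1-O(\sqrt\delta)-O(\eps)>0$. Minimality of $w$ forces $h_p=0$ for all $p$.
\end{proof}

By Lemma \ref{lem:competitor}, \eqref{eq:welch} and $g(\mu)\ge\mu^2+\mu^4/2$, the minimal excess in this range lies between $\frac14(\alpha-2)^2$ and $O((\alpha-2)^2)$. The next result shows that $\eps_0$ cannot be taken larger than $0.47$.

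\begin{proposition}\label{prop:pentagons}
If $2.47d\le n\le2.5d$, no solution of Problem \eqref{eq:problem} is a union of dipoles.
\end{proposition}

\begin{proof}
Place $P=n-2d$ regular pentagons and $5d-2n$ dipoles in mutually orthogonal subspaces. This uses $n$ points and $d$ dimensions. In a regular pentagon, the distances from one vertex to the others have product $5$. So this configuration has $\E=-n\log2+5P\log\frac{32}{25}$. By \eqref{eq:welch} and $g(\mu)\ge\mu^2$, every double has $\E\ge-n\log2+\frac{nP}{2d}$. This is larger, because $10\log\frac{32}{25}=2.468\ldots$
\end{proof}

\subsection{Solutions given by equiangular tight frames}

\begin{theorem}\label{th:etf}
Let $n=2m$ with $2d<n\le(2+\eps_0)d$. Every configuration of $n$ points on $S^{d-1}$ satisfies
$$\E(w)\ge-n\log2-2m(m-1)\log\Big(1-\frac{m-d}{d(m-1)}\Big),$$
with equality if and only if $w$ is the double of an ETF. Hence, if an ETF of $m$ vectors in $\R^d$ exists, the solutions of Problem \eqref{eq:problem} are exactly the doubles of such frames.
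\end{theorem}

\begin{proof}
Combine Theorem \ref{th:dipoles} with \eqref{eq:welch}.
\end{proof}

The Gram matrix of an ETF with $m=d+1$ is $\frac md(I-P)$, where $P$ is a projection of rank one with constant diagonal. So the frame is a regular simplex up to signs, and we obtain the following.

\begin{corollary}
For all large $d$, the diplo-simplex is the unique solution for $n=2d+2$, up to isometry.
\end{corollary}

\subsection{Solutions with $n-2d\in\{4,6,14,46\}$}\label{sec:fixedk}

For $k\in\{2,3,7,23\}$ there is an ETF $v_1,\dots,v_M$ in $\R^k$ with $M=k(k+1)/2$, whose dot products are $\pm\nu$ with $\nu=1/\sqrt{k+2}$ \cite{ls}. The first two are given by the diagonals of the hexagon and of the icosahedron.

Suppose that $m=d+k=M\ell$ with $\ell\ge2$. List each $v_a$ exactly $\ell$ times, and let $C$ be the $m\times m$ Gram matrix of the list. Let $\gamma(y)=y/(1+\sqrt{1+y^2})$, which is the inverse function of $g'$. Let $r$ be the unique positive solution of
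\begin{equation}\label{eq:r}
(\ell-1)\gamma(r)+\frac{\ell(k-1)}{2\nu}\gamma(\nu r)=1 ,
\end{equation}
so that $r\sim2k/m$ as $m\to\infty$. Define $G^0$ by $G^0_{pp}=1$ and $G^0_{pq}=-\gamma(rC_{pq})$ for $p\ne q$.

We check that $G^0$ is the Gram matrix of $m$ unit vectors in $\R^d$. Write $C=(I+\nu\Sigma)\otimes J_\ell$. The matrix $\Sigma$ has eigenvalues $\frac{k-1}{2\nu}$, with multiplicity $k$, and $-\frac1\nu$. Moreover,
$$G^0=(1+\gamma(r))I-\big(\gamma(r)I+\gamma(\nu r)\Sigma\big)\otimes J_\ell .$$
By \eqref{eq:r}, $G^0$ is positive semidefinite and its kernel is the range of $C$, which has dimension $k$.

\begin{theorem}\label{th:fixedk}
Let $k\in\{2,3,7,23\}$, let $d$ be sufficiently large with $M\mid d+k$, and let $n=2d+2k$. The solutions of Problem \eqref{eq:problem} are exactly the doubles of the systems with Gram matrix $G^0$, where $(v_a)$ is any ETF of $M$ vectors in $\R^k$.
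\end{theorem}

\begin{proof}
By Theorem \ref{th:dipoles} and \eqref{eq:double}, we must minimize $\sum_{p\ne q}g(G_{pq})$ over the Gram matrices $G$ of $m$ unit vectors in $\R^d$. Let
$$g^*(y)=\int_0^y\gamma=\frac{y^2}4-\chi(y),\qquad\chi(y)=\frac{y^4}{32}-\frac{y^6}{96}+\cdots .$$
Then $\chi\ge0$, and $g(x)\ge-xy-g^*(y)$ with equality only for $x=-\gamma(y)$.

Let $Z$ be $mr/k$ times the orthogonal projection onto a $k$-dimensional subspace of $\ker G$. Then $\sum_{p\ne q}G_{pq}Z_{pq}=-\tr Z=-mr$ and $\|Z\|^2=m^2r^2/k$. Therefore
\begin{equation}\label{eq:dual}
\sum_{p\ne q}g(G_{pq})\ge mr-\frac{m^2r^2}{4k}+\mathcal H(Z),\qquad\mathcal H(Z):=\sum_{p,q}\chi(Z_{pq})+\sum_pg^*(Z_{pp}).
\end{equation}
Equality holds if and only if $G_{pq}=-\gamma(Z_{pq})$ for all $p\ne q$. This is the case for $G=G^0$ and $Z=rC$. It remains to show that $\mathcal H(Z)\le\mathcal H(rC)$ forces $Z$ to have the form $rC$, up to signs and permutations.

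Write $Z_{pp}=r+e_p$, so that $\sum_pe_p=0$. The diagonal entries are at most $mr/k=O(1)$, and $(g^*)''>0$. Hence $\sum_pg^*(Z_{pp})\ge mg^*(r)+c\|e\|^2$ with an absolute $c>0$. Since $\mathcal H(rC)=mg^*(r)+O(m^2r^4)$, we get $\|e\|=O(r)$. In particular all $Z_{pp}$ are $O(r)$. Choose unit vectors $z_p\in\R^k$ with $Z_{pq}=\sqrt{Z_{pp}Z_{qq}}\,z_p^Tz_q$, and put $s_{pq}=(z_p^Tz_q)^2$.

We use the even Gegenbauer polynomials, written in the variable $s$:
$$Q_0=1,\qquad Q_1(s)=\frac{ks-1}{k-1},\qquad Q_2(s)=\frac{(k+2)(k+4)s^2-6(k+2)s+3}{k^2-1}.$$
The matrices $\mathbf Q_j=(Q_j(s_{pq}))$ are positive semidefinite with unit diagonal \cite{schoenberg}. One checks directly that $Q_1(\nu^2)=Q_2(\nu^2)=-1/(M-1)$, and that $s^2=\sum_j\beta_jQ_j(s)$ with all $\beta_j>0$.

For small $x>0$, the function $s\mapsto\chi(\sqrt{xs})$ has negative third derivative on $[0,1]$. Interpolating it doubly at $\nu^2$ and simply at $1$ gives
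$$\chi(\sqrt{xs})\ge\sum_{j=0}^2\theta_j(x)Q_j(s),\qquad0\le s\le1,$$
with equality only for $s\in\{\nu^2,1\}$. The coefficients are analytic at $0$, with $\theta_j(x)=\beta_jx^2/32+O(x^3)$. By Taylor's formula,
$$\theta_j(Z_{pp}Z_{qq})=\theta_j(r^2)+r\theta_j'(r^2)(e_p+e_q)+O\big(r^2(e_p^2+e_q^2)\big).$$
Multiply by $Q_j(s_{pq})$ and sum over $p,q$. The error terms contribute $O(mr^2\|e\|^2)$. For $j=0$ the linear term vanishes. For $j=1,2$, since $\mathbf Q_j\succeq0$,
$$2r\theta_j'(r^2)\,\mathbf1^T\mathbf Q_je\ge-\tfrac12\theta_j(r^2)\,\mathbf1^T\mathbf Q_j\mathbf1-O(r^2)\,e^T\mathbf Q_je,$$
and $e^T\mathbf Q_je\le m\|e\|^2$. As $mr^2=O(1/m)$, for large $m$ we obtain
$$\mathcal H(Z)\ge m^2\theta_0(r^2)+mg^*(r)+\frac c2\|e\|^2+\frac12\sum_{j=1,2}\theta_j(r^2)\,\mathbf1^T\mathbf Q_j\mathbf1 .$$
For $Z=rC$ the interpolation is exact and $\mathbf Q_1\mathbf1=\mathbf Q_2\mathbf1=0$. So the first two terms on the right add up to $\mathcal H(rC)$. We conclude that $e=0$, that $\mathbf Q_1\mathbf1=0$, and that every $s_{pq}$ is $\nu^2$ or $1$. The equation $\mathbf Q_1\mathbf1=0$ then says that each line $\R z_p$ occurs exactly $m/M$ times. Thus the $z_p$ list the vectors of an ETF, up to sign, $\ell$ times each.
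\end{proof}

\subsection{Counting global and spurious minima}

We first show that doubles of ETFs remain local minima far outside the range of Theorem \ref{th:etf}.

\begin{proposition}\label{prop:localmin}
The double of an ETF of $m>d$ vectors in $\R^d$ with $\frac md\mu<\frac14$ is a local minimum of $\E$. It is strict up to orthogonal transformations.
\end{proposition}

\begin{proof}
At the double, the quantities in Lemma \ref{lem:close} are $\omega=\mu$, $\Gamma=\frac{\mu^2}{1-\mu^2}(J-I)$ and $\sum_pa_pa_p^T=\frac mdI$. Using $(m-1)\mu^2=\frac md-1$ and $\mu<\frac14$,
$$\Theta=1-\frac{4(m/d)\mu}{(1-\mu)(1+\mu)^2}>0 .$$
By continuity, $\Theta>0$ at all nearby configurations. Lemma \ref{lem:close} and \eqref{eq:welch} show that their energy is at least that of the double. Equality holds only for doubles of ETFs, and a nearby ETF has the same Gram matrix.
\end{proof}

\begin{theorem}\label{th:count}
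There is an absolute constant $c>0$ with the following property. Let $K\ge3$ be odd, and let $N\equiv1\pmod K$ be a power of two that is sufficiently large in terms of $K$. Put
$$v=(K-1)(N-1)+1,\qquad n=2vN,\qquad d=\frac{v\,((K-1)N+1)}K .$$
Then the logarithmic energy of $n$ points on $S^{d-1}$ has at least $\exp(cn\log^2n)$ local minima that are pairwise non-isometric as sets. Moreover:
\begin{enumerate}
\item if $K\ge1+2/\eps_0$, all of these are global minima;
\item if $K=5$, all of these are spurious.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the Steiner ETFs of \cite{gs,fmt}. Wilson's theorem \cite{wilson} states that, for large $v$ with $K-1\mid v-1$ and $K(K-1)\mid v(v-1)$, there is a family of $K$-element blocks in a set of $v$ points such that any two points lie in exactly one block. Fix such a family. Each point lies in $N-1$ blocks, and there are $b=v(N-1)/K$ blocks.

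For each point $\xi$, choose a Hadamard matrix $H_\xi$ of order $N$ that is \emph{normalized}, meaning that its first row and column consist of ones. Index its other rows, in a fixed way, by the blocks containing $\xi$. Define $m=vN$ unit vectors
$$y_{\xi,j}=\frac1{\sqrt{N-1}}\sum_{B\ni\xi}H_\xi(B,j)\,e_B\in\R^b,\qquad1\le j\le N .$$
Their mutual dot products are $\pm1/(N-1)$, and $\sum y_{\xi,j}y_{\xi,j}^T=\frac mbI$. Let $G$ be their Gram matrix. Since $d=m-b$, the matrix $(mI-bG)/d$ is the Gram matrix of an ETF of $m$ vectors in $\R^d$, with $\mu=1/((K-1)N+1)$. Its double is a local minimum by Proposition \ref{prop:localmin}.

The ratio $n/d=2KN/((K-1)N+1)$ is larger than $2$, and tends to $2+2/(K-1)$ from below. So the two final claims follow from Theorem \ref{th:etf} and Proposition \ref{prop:pentagons}.

It remains to count. If $B$ is the block through $\xi\neq\xi'$, then $y_{\xi,j}^Ty_{\xi',1}=H_\xi(B,j)/(N-1)$. So $G$ determines all the matrices $H_\xi$. Two doubles are isometric only if their Gram matrices differ by a signed permutation. Hence each isometry class comes from at most $2^mm!$ choices.

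We count Hadamard matrices by the classical doubling construction. Let $u(N)$ be the number of sets of $N$ pairwise orthogonal vectors in $\{\pm1\}^N$ with first coordinate $1$. Given two such sets and a bijection $\pi$ from the first to the second, the vectors $(a,\pm\pi(a))$ form such a set of size $2N$. This set determines the two original sets and $\pi$. So $u(2N)\ge N!\,u(N)^2$, and by induction
$$\frac{\log u(2^j)}{2^j}\ge\sum_{i<j}\frac{\log((2^i)!)}{2^{i+1}}\ge\frac12\sum_{i<j}(i\log2-1).$$
Changing the signs of columns, we get at least $2^{-N}u(N)\ge\exp(c'N\log^2N)$ normalized Hadamard matrices, for an absolute $c'>0$ and large $N$. The number of isometry classes is therefore at least $\exp(c'm\log^2N)/(2^mm!)$. Since $m\le N^3$, this is at least $\exp(cn\log^2n)$.
\end{proof}

The method of \cite{source} enumerates the critical configurations of $n$ points in all dimensions at once. We obtain a lower bound for the length of any such list.

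\begin{corollary}
For every large $n$, there are at least $\exp(c''n\log^2n)$ non-isometric critical configurations of $n$ points on spheres of arbitrary dimension, with $c''>0$ absolute.
\end{corollary}

\begin{proof}
Theorem \ref{th:count} with $K=3$ applies to a number of points $n_0$ with $n/20\le n_0\le n-2$. Add a regular simplex of $n-n_0$ points, centered at the origin, in an orthogonal subspace. Both parts are critical and have center of mass zero, so their union satisfies the critical point equations. The original configuration can be recovered as the set of points orthogonal to the simplex.
\end{proof}

\section{Conclusions and Future Work}

For even $n$ slightly larger than $2d$, the logarithmic Fekete problem is equivalent to an energy problem for lines. This yields exact solutions from equiangular tight frames and from maximal systems of equiangular lines. It also shows that the number of solutions can exceed $n!$ even after identifying isometric configurations. At ratios $n/d$ close to $5/2$, the same construction gives as many spurious local minima.

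These are high-dimensional results. The constant $\eps_0$ produced by the proof is effective but very small, and its best value, which is at most $0.47$, is unknown. We do not determine the solutions for odd $n$. Nor do we prove growth of the number of local minima in a fixed dimension; for $S^2$, that question is not settled by our methods.

\appendix

\section{Elementary inequalities}\label{app}

\subsection{The function $H$}\label{app:one}

The function $\varrho(t)=\int_0^1\frac{tu^2}{1+tu}\,du$ is increasing and concave. It satisfies $\varrho(1)=\kappa$ and $\varrho'(t)=\frac1{1+t}-\frac{2\varrho(t)}t$. With $r=\sqrt{1-2\varrho}$ we have $H=\kappa+\varrho-2+2r$. From $\log2=0.6931471\ldots$ and $\log\frac74=0.5596157\ldots$ we get
$$\varrho(\tfrac34)=0.161539\ldots,\qquad r(\tfrac34)=0.822752\ldots,\qquad H(\tfrac34)>10^{-4}.$$
On $[\frac34,1]$ we have $0<\varrho'\le\varrho'(\frac34)<0.141$ and $r\ge\sqrt{1-2\kappa}>0.78$. Hence $H'=-\varrho'\,(2-r)/r\ge-0.23$.

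\subsection{The function $F$}\label{app:F}

Let $0<h\le1/\sqrt8<0.36$, and let $F$ be given by \eqref{eq:F}. We have $\log(1+h)\le\frac{h(6+h)}{6+4h}$, because the difference of the two sides vanishes at $0$ and has derivative $\frac{h^3}{(1+h)(3+2h)^2}$. Direct calculation then gives
$$F(1)\ge\frac{2h^3(4-3h)}{(3+2h)(2+7h)},\qquad\frac{F'(1)}2=\frac{h^2(8-3h-6h^2)}{(1+h)(2+7h)}=:U .$$
For $0<z\le1$,
$$\frac{F''(z)}2\ge\frac1{(1+h)^2}+\frac{(2+3h)(1-2h^2)}{2+7h}=\frac{Q(h)}{(1+h)^2(2+7h)}=:V>0,$$
where $Q(h)=4+14h+4h^2-11h^3-16h^4-6h^5$. By Taylor's formula at $z=1$,
$$F(z)\ge F(1)-\frac{U^2}V\ge\frac{h^3P(h)}{(3+2h)(2+7h)Q(h)},$$
where
\begin{align*}
P(h)&=2(4-3h)Q(h)-h(3+2h)(8-3h-6h^2)^2\\
&=32-104h-36h^2+245h^3+4h^4-132h^5-36h^6 .
\end{align*}
Since $h^2\le1/8$, we have $P(h)\ge32-104h-36h^2+228h^3$. This cubic is decreasing on $[0,0.36]$ and exceeds $0.5$ at $0.36$. So $F(z)>0$.

\subsection{The function $\Psi$}\label{app:psi}

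For $h=0$ we have $\Psi(0,\sigma)=\psi_2(2+\sigma)$, which is positive when $\sigma>0$. Let $0<h\le1/\sqrt8$, and put $r=\sqrt{1-2\rho(h)}$. By \eqref{eq:tangent},
$$\Psi(h,\sigma)\ge h^2-\tfrac32h^4-4\rho(h)h^2(1-h^2)-(1-r)^2 .$$
Since $(2+3h)(2+7h)\ge(2+\frac92h)^2$,
$$1-r=\frac{4h}{2+7h+\sqrt{(2+3h)(2+7h)}}\le\frac{8h}{8+23h}.$$
Therefore
\begin{align*}
\frac{\Psi(h,\sigma)}{h^2}&\ge1-\frac32h^2-\frac{8h(1-h^2)}{2+7h}-\frac{64}{(8+23h)^2}\\
&=\frac{h\,(448+996h-3586h^2-5014h^3-2645h^4)}{2(2+7h)(8+23h)^2}.
\end{align*}
Using $h<0.36$ and $h^2\le1/8$, the polynomial in parentheses is at least $406-922h>0$.

\begin{thebibliography}{99}

\bibitem{andreev} N. N. Andreev, An extremal property of the icosahedron, \emph{East J. Approx.} 2 (1996), 459--462.

\bibitem{source} D. Armentano, L. Bentancur, F. Carrasco, M. Fiori, M. Vald\'es and M. Velasco, Characterization of logarithmic Fekete critical configurations of at most six points in all dimensions, arXiv:2502.10152.

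\bibitem{ballinger} B. Ballinger, G. Blekherman, H. Cohn, N. Giansiracusa, E. Kelly and A. Sch\"urmann, Experimental study of energy-minimizing point configurations on spheres, \emph{Experiment. Math.} 18 (2009), 257--283.

\bibitem{bc} B. Bukh and C. Cox, Nearly orthogonal vectors and small antipodal spherical codes, \emph{Israel J. Math.} 238 (2020), 359--388.

\bibitem{cs} F. Cl\'ement and S. Steinerberger, Many critical points for discrete Riesz energy on $\mathbb T^2$, arXiv:2512.23018.

\bibitem{ck} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{dlt} P. D. Dragnev, D. A. Legg and D. W. Townsend, Discrete logarithmic energy on the sphere, \emph{Pacific J. Math.} 207 (2002), 345--358.

\bibitem{dm} P. D. Dragnev and O. R. Musin, Log-optimal $(d+2)$-configurations in $d$-dimensions, \emph{Trans. Amer. Math. Soc. Ser. B} 10 (2023), 155--170.

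\bibitem{fmt} M. Fickus, D. G. Mixon and J. C. Tremain, Steiner equiangular tight frames, \emph{Linear Algebra Appl.} 436 (2012), 1014--1027.

\bibitem{glazyrin} A. Glazyrin, Moments of isotropic measures and optimal projective codes, arXiv:1904.11159.

\bibitem{gs} J.-M. Goethals and J. J. Seidel, Strongly regular graphs derived from combinatorial designs, \emph{Canad. J. Math.} 22 (1970), 597--614.

\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{ky} A. V. Kolushov and V. A. Yudin, Extremal dispositions of points on the sphere, \emph{Anal. Math.} 23 (1997), 25--34.

\bibitem{klt} L. Kryvonos, L. Liehr and M. A. Taylor, Energy minimization for eight points on the sphere, arXiv:2609.22077.

\bibitem{ls} P. W. H. Lemmens and J. J. Seidel, Equiangular lines, \emph{J. Algebra} 24 (1973), 494--512.

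\bibitem{mb} A. D. McRae and N. Boumal, Benign landscapes of low-dimensional relaxations for orthogonal synchronization on general graphs, \emph{SIAM J. Optim.} 34 (2024), 1427--1454.

\bibitem{rsz} E. A. Rakhmanov, E. B. Saff and Y. M. Zhou, Electrons on the sphere, in \emph{Computational Methods and Function Theory 1994}, World Scientific, 1995, 293--309.

\bibitem{schoenberg} I. J. Schoenberg, Positive definite functions on spheres, \emph{Duke Math. J.} 9 (1942), 96--108.

\bibitem{smale} S. Smale, Mathematical problems for the next century, \emph{Math. Intelligencer} 20 (1998), no.~2, 7--15.

\bibitem{welch} L. R. Welch, Lower bounds on the maximum cross correlation of signals, \emph{IEEE Trans. Inform. Theory} 20 (1974), 397--399.

\bibitem{wilson} R. M. Wilson, An existence theory for pairwise balanced designs, III, \emph{J. Combin. Theory Ser. A} 18 (1975), 71--79.

\end{thebibliography}

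\end{document}
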